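\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tvd}{d_{\mathrm{TV}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\iprod}[1]{\langle #1\rangle}

\title{Poisson Summation and the Diffraction Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Moitra proved that resolving $k$ point sources can take a number of photons exponential in $\sqrt{k}$, at any separation below $\sqrt{4/3}$ times the Abbe limit. We give a short proof of their theorem, with the same threshold, the same rate, and explicit constants. If the sources fill an infinite triangular lattice and their intensities follow a band-limited window, then sliding the lattice under the window leaves the image \emph{exactly} unchanged. Keeping only $k$ sources moves the image, in total variation, by at most the intensity discarded. The proof needs no estimates on Bessel functions and no passage from $L^2$ to $L^1$.
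\end{abstract}

\section{Introduction}

Since the nineteenth century it has been understood that a circular aperture turns a point of light into a blurred spot, the \emph{Airy disk}, whose width is governed by a parameter $\sigma$ of the instrument. The aperture transmits no spatial frequency above $1/\pi\sigma$, and the corresponding length $\pi\sigma$ is called the \emph{Abbe limit}. Chen and Moitra \cite{CM21} studied resolution as a problem about mixture models. Each detected photon is a sample from a mixture of $k$ Airy disks, and the observer wants to find their centers. This leads to the question:

\begin{quote}
\emph{How far apart can the sources be while polynomially many photons still fail to locate them?}
\end{quote}

Their main result is that this failure persists beyond the Abbe limit. The purpose of this paper is to prove that result more simply. Their paper also contains learning algorithms, which we do not revisit.

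\subsection{Overview of Results}

\begin{thm}[Informal, see Theorem~\ref{thm:main}]\label{thm:informal}
Fix $0<\epsilon<1$ and put $\Delta=(1-\epsilon)\sqrt{4/3}\cdot\pi\sigma$. There are two $\Delta$-separated superpositions of $k$ Airy disks that no test can tell apart with fewer than $\exp(\Omega(\epsilon\sqrt{k}))$ samples, although every center of one is at distance at least $\Delta/\sqrt3$ from every center of the other.
\end{thm}

The proof in \cite[Sections 2 and 5]{CM21}, which is the only earlier one we know, has two stages. The first uses powers of the Fej\'er kernel to build an exponential sum that is small on a disk, so that the two mixtures are close in $L^2$. The second converts this to closeness in $L^1$. The conversion takes an interpolation inequality and three estimates for the Airy kernel, on its derivative, its boundary values and its tails. The last two rest on a uniform bound for Bessel functions.

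We arrange for the cancellation to be exact, and make the only approximation in total variation itself. There are two steps.
\begin{enumerate}
\item[(1)] Put a source at every point of a shifted triangular lattice, with intensities read off a nonnegative band-limited window. By Poisson summation, the resulting infinite mixture does not depend on the shift.
\item[(2)] Keep $k$ of the sources. Deleting components of total weight $q$ from any mixture moves it by at most $q$ in total variation. When the window is a power of $\sin(s)/s$, the weight $q$ is exponentially small.
\end{enumerate}
About the Airy disk, these steps use only that it is a band-limited probability density.

\subsection{Related Work}

\paragraph{Superresolution}
The theorem, and the idea of interleaving two triangular lattices, are due to Chen and Moitra \cite{CM21}. Their powers of the Fej\'er kernel come from Moitra's lower bound in one dimension \cite{Moi15}. Our window is the non-periodic version of the same classical kernel, but it plays the opposite role. There the kernel is the Fourier transform of the intensities, and here it is the intensities themselves. Products of sinc functions have served as rapidly decaying band-limited functions at least since Ingham \cite{Ing34}.

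On the positive side, \cite{CM21} gives an efficient algorithm above separation $1.530\ldots\cdot\pi\sigma$. Hockmann and Kunis \cite{HK23,Hoc23} prove that related Fourier measurement problems are well conditioned above the Rayleigh separation of about $1.22\,\pi\sigma$.

\paragraph{Mixtures on Lattices}
The closest precedent for step (1) is the lower bound of Moitra and Valiant \cite[Appendix E]{MV10}. They show by Fourier analysis that a grid of Gaussians with Gaussian weights is close to a single Gaussian. The principle that smoothing hides a lattice coset also underlies the smoothing parameter of Micciancio and Regev \cite{MR07}. Both are approximate statements. Exactness for band-limited functions is the standard mechanism of sampling theory, where the advantage of the triangular lattice for a circular band goes back to Petersen and Middleton \cite{PM62}. Our contribution is to combine these ideas so that truncation is the only source of error.

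\subsection{Roadmap}
Section~\ref{sec:preview} introduces the lattice and the window, and proves the one estimate we need. Section~\ref{sec:prelims} recalls the model and some elementary Fourier analysis. Section~\ref{sec:lower} proves the theorem, and Section~\ref{sec:conclusion} lists two open problems.

\section{Lower Bound Preview}\label{sec:preview}

Throughout, fix $\sigma>0$ and $0<\epsilon<1$, and define
\[
\Delta\triangleq(1-\epsilon)\sqrt{4/3}\cdot\pi\sigma,\qquad
B\triangleq\Delta\begin{pmatrix}1&1/2\\0&\sqrt3/2\end{pmatrix},\qquad
\norm{\xi}_*\triangleq\sqrt{\xi_1^2-\xi_1\xi_2+\xi_2^2}.
\]
Then $B\Z^2$ is the triangular lattice of side $\Delta$, and $\norm{\cdot}_*$ is a norm on $\R^2$. Our centers will be points $Bu$ with $u$ in a coset $\Z^2+t$. Part (c) below is where the constant $\sqrt{4/3}$ enters.

\begin{fact}\label{fact:lattice}
\begin{enumerate}
\item[(a)] Every nonzero $v\in\Z^2$ has $\norm{Bv}_2\ge\Delta$ and $\norm{v}_*\ge1$.
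\item[(b)] Every $v\in\Z^2+(\frac13,\frac13)$ has $\norm{Bv}_2\ge\Delta/\sqrt3$.
\item[(c)] Every $\omega\in\R^2$ has $\norm{B^\top\omega}_*=(1-\epsilon)\pi\sigma\norm{\omega}_2$.
\end{enumerate}
\end{fact}

\begin{proof}
We have $\norm{Bv}_2^2=\Delta^2(v_1^2+v_1v_2+v_2^2)$. In (a), the numbers $v_1^2\pm v_1v_2+v_2^2$ are positive integers. In (b), $v=(a,b)/3$ with $a\equiv b\equiv1\pmod 3$, so $a^2+ab+b^2$ is a positive multiple of $3$. In (c), $\xi=B^\top\omega$ satisfies $\norm{\xi}_*^2=\frac34\xi_1^2+(\xi_2-\frac12\xi_1)^2=\frac34\Delta^2\norm{\omega}_2^2$.
\end{proof}

\begin{defn}[Window]\label{def:window}
For positive integers $n$ and $r$, let
\[
w(s)\triangleq c_{n,r}\left(\frac{\sin(\pi s/n)}{\pi s}\right)^{2r},\qquad W(u)\triangleq w(u_1)\,w(u_2),
\]
where $w$ is extended continuously to $s=0$ and $c_{n,r}>0$ is chosen so that $\int_\R w=1$.
\end{defn}

Note that $w(s)>0$ for $s\notin\Z$. The next lemma says that $W$ is concentrated on the box $(-n,n)^2$.

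\begin{lem}\label{lem:tail}
For every $t\in(0,1)^2$,
\[
\sum_{u\in(\Z^2+t)\setminus(-n,n)^2}W(u)\;\le\;6\cdot4^{-r}\sum_{u\in\Z^2+t}W(u).
\]
\end{lem}

\begin{proof}
Let $0<\tau<1$. Each $s'\in\Z+\tau$ outside $(-n,n)$ can be written uniquely as $s'=s+(m-1)\,n\operatorname{sgn}(s)$, with $s\in(\Z+\tau)\cap(-n,n)$ and an integer $m\ge2$. Then $\sin^2(\pi s'/n)=\sin^2(\pi s/n)$ and $|s'|\ge m|s|$, so $w(s')\le m^{-2r}w(s)$. Hence the fraction of $\sum_{s\in\Z+\tau}w(s)$ that comes from outside $(-n,n)$ is at most
\[
\sum_{m\ge2}m^{-2r}\le4^{1-r}\sum_{m\ge2}m^{-2}\le3\cdot4^{-r}.
\]
Since $W$ is a product, a union bound over the two coordinates finishes the proof.
\end{proof}

\section{Preliminaries}\label{sec:prelims}

\paragraph{Generative Model}
We use the model of \cite{CM21}. Below, $J_1$ is the Bessel function of the first kind of order one.

\begin{defn}[Superpositions of Airy Disks]
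Given centers $\mu_1,\dots,\mu_k\in\R^2$ and intensities $\lambda_1,\dots,\lambda_k\ge0$ with sum $1$, the associated \emph{superposition of $k$ Airy disks} is the density
\[
\rho(x)=\sum_{i=1}^k\lambda_iA_\sigma(x-\mu_i),\qquad\text{where}\quad
A_\sigma(x)\triangleq\frac1{\pi\sigma^2}\left(\frac{J_1(\norm{x}_2/\sigma)}{\norm{x}_2/\sigma}\right)^2.
\]
Its \emph{minimum separation} is $\min_{i\ne j}\norm{\mu_i-\mu_j}_2$.
\end{defn}

The total variation distance between two densities is $\tvd(\rho,\rho')\triangleq\frac12\int|\rho-\rho'|$.

\paragraph{Fourier Transform}
Write $\widehat f(\xi)\triangleq\int f(u)e^{-2\pi i\iprod{\xi,u}}\,du$. For a compact set $K$, say that $f$ has \emph{spectrum in $K$} if $f(u)=\int_Kg(\xi)e^{2\pi i\iprod{\xi,u}}\,d\xi$ for some integrable $g$. Such an $f$ is bounded and continuous. If it is also integrable, then $\widehat f$ vanishes outside $K$, by Fourier inversion. If $f_1,f_2$ have spectra in $K_1,K_2$, then $f_1f_2$ has spectrum in $K_1+K_2$, by the convolution theorem.

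\paragraph{Optical Transfer Function}
The following is all that the main argument needs about $A_\sigma$.

\begin{fact}\label{fact:airy}
$A_\sigma$ is a probability density with spectrum in the disk $\{\norm{\omega}_2\le1/\pi\sigma\}$.
\end{fact}

\begin{proof}
Let $D$ be the disk of radius $1/(2\pi\sigma)$ about the origin, with area $|D|$. The classical formula $\int_{\norm{\omega}_2\le R}e^{2\pi i\iprod{\omega,x}}d\omega=RJ_1(2\pi R\norm{x}_2)/\norm{x}_2$ gives $A_\sigma(x)=|D|^{-1}\big(\int_De^{2\pi i\iprod{\omega,x}}d\omega\big)^2$. So $A_\sigma$ has spectrum in $D+D$, and it has integral $1$ by Plancherel's theorem.
\end{proof}

\paragraph{Poisson Summation}
We use the formula in the case where only the zero frequency contributes.

\begin{fact}\label{fact:poisson}
Let $f:\R^2\to\R$ be continuous, with $|f(u)|\le C(1+u_1^2)^{-1}(1+u_2^2)^{-1}$ for some $C$. If $\widehat f$ vanishes on $\Z^2\setminus\{0\}$, then $\sum_{u\in\Z^2+t}f(u)=\int_{\R^2}f$ for every $t\in\R^2$.
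\end{fact}

\begin{proof}
The series $\sum_{j\in\Z^2}f(j+t)$ converges locally uniformly, so it is a continuous $\Z^2$-periodic function of $t$. Integrating term by term shows that its Fourier coefficient at $\xi\in\Z^2$ is $\widehat f(\xi)$. It is therefore the constant $\widehat f(0)$.
\end{proof}

\section{Information Theoretic Lower Bound}\label{sec:lower}

We now state the result formally. We let the two mixtures have different sizes, in order to cover the formal statement in \cite{CM21} as well, where they have $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ components.

\begin{thm}\label{thm:main}
Let $\sigma>0$, $0<\epsilon<1$ and $\Delta=(1-\epsilon)\sqrt{4/3}\cdot\pi\sigma$. For all integers $k'\ge k\ge2$, there are superpositions $\rho$ of $k$ Airy disks and $\rho'$ of $k'$ Airy disks, with all intensities positive, such that:
\begin{enumerate}
\item both have minimum separation exactly $\Delta$;
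\item every center of $\rho$ is at distance at least $\Delta/\sqrt3$ from every center of $\rho'$;
\item $\tvd(\rho,\rho')\le96\cdot2^{-\epsilon\sqrt k/2}$.
\end{enumerate}
\end{thm}

We first show that, before truncation, all shifts of the lattice produce the same image.

\begin{lem}\label{lem:exact}
Let $W$ be the window of Definition~\ref{def:window}, with $r\le\epsilon n/2$. Then for all $t,x\in\R^2$,
\begin{equation}\label{eq:exact}
\sum_{u\in\Z^2+t}W(u)\,A_\sigma(x-Bu)\;=\;\int_{\R^2}W(u)\,A_\sigma(x-Bu)\,du\;\triangleq\;\rho_\infty(x).
\end{equation}
Moreover $\sum_{u\in\Z^2+t}W(u)=1$.
\end{lem}

\begin{proof}
Fix $x$. Since $\sin(\pi s/n)/(\pi s)=\int_{-1/(2n)}^{1/(2n)}e^{2\pi i\xi s}\,d\xi$, the function $w$ has spectrum in $[-r/n,r/n]$. So $W$ has spectrum in $[-\epsilon/2,\epsilon/2]^2$, and on this square $\norm{\xi}_*\le\frac{\sqrt3}2\epsilon<\epsilon$.

By Fact~\ref{fact:airy}, the function $u\mapsto A_\sigma(x-Bu)$ has spectrum in $\{-B^\top\omega:\norm{\omega}_2\le1/\pi\sigma\}$. On this set $\norm{\xi}_*\le1-\epsilon$, by Fact~\ref{fact:lattice}(c).

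By the triangle inequality, the product $f(u)\triangleq W(u)A_\sigma(x-Bu)$ has spectrum in a compact subset of $\{\norm{\xi}_*<1\}$. By Fact~\ref{fact:lattice}(a), this set contains no nonzero integer point. Since $A_\sigma$ is bounded and $r\ge1$, $f$ has the decay required in Fact~\ref{fact:poisson}, which gives \eqref{eq:exact}. Integrating \eqref{eq:exact} over $x$, where all terms are nonnegative, gives $\sum_{u\in\Z^2+t}W(u)=\int W=1$.
\end{proof}

It remains to truncate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take
\[
n=\lfloor\sqrt k/2\rfloor,\qquad r=\lfloor\epsilon n/2\rfloor,\qquad t=(\tfrac13,\tfrac13),\qquad t'=(\tfrac23,\tfrac23).
\]
The centers of $\rho$ will be $\{Bu:u\in S\}$ for a set $S\subset\Z^2+t$ of size $k$. Those of $\rho'$ will be $\{Bu:u\in S'\}$ for a set $S'\subset\Z^2+t'$ of size $k'$. Provided each set has two points differing by $(1,0)$, items 1 and 2 follow from Fact~\ref{fact:lattice}(a) and (b).

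Since $r\ge\epsilon\sqrt k/4-3/2$, item 3 will follow from $\tvd(\rho,\rho')\le12\cdot4^{-r}$. If $r=0$, this holds for any such sets and any positive intensities. So assume $r\ge1$, and hence $n\ge1$.

The box $(-n,n)^2$ contains $4n^2\le k$ points of $\Z^2+t$. Choose $S$ to include all of them, and set
\[
q\triangleq\sum_{u\in(\Z^2+t)\setminus S}W(u),\qquad
\rho(x)\triangleq\sum_{u\in S}\frac{W(u)}{1-q}\,A_\sigma(x-Bu).
\]
The values of $W$ on $\Z^2+t$ are positive, and they sum to $1$ by Lemma~\ref{lem:exact}. So $\rho$ is a superposition of $k$ Airy disks with positive intensities, and $q\le6\cdot4^{-r}$ by Lemma~\ref{lem:tail}. By \eqref{eq:exact} we have $\rho_\infty=(1-q)\rho+q\tilde\rho$, where $\tilde\rho$ is the probability density formed from the discarded disks. Therefore
\[
\tvd(\rho,\rho_\infty)=q\cdot\tvd(\rho,\tilde\rho)\le6\cdot4^{-r}.
\]
Construct $S'$ and $\rho'$ from $t'$ in the same way. As $\rho_\infty$ does not depend on the shift, we also have $\tvd(\rho',\rho_\infty)\le6\cdot4^{-r}$. The triangle inequality completes the proof.
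\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:informal}]
Take $k'=k$ in Theorem~\ref{thm:main}. If a test on $N$ samples is correct with probability at least $2/3$ under both $\rho$ and $\rho'$, then $1/3\le\tvd(\rho^{\otimes N},\rho'^{\otimes N})\le N\cdot\tvd(\rho,\rho')$. Hence $N\ge2^{\epsilon\sqrt k/2}/288$.
\end{proof}

\begin{remark}[The Prefactor]
Item 3 can be replaced by $\tvd(\rho,\rho')\le\exp(-c\,\epsilon\sqrt k)$, with one absolute constant $c>0$ for all $k$, $\epsilon$ and $\sigma$. When $\epsilon\sqrt k\ge28$, item 3 already gives the bound $2^{-\epsilon\sqrt k/4}$. When $\epsilon\sqrt k<28$, it suffices to keep $\tvd(\rho,\rho')$ bounded away from $1$. To do so, choose $S\ni t$ and $S'\ni t'$, and give intensity $1/2$ to the centers $Bt$ and $Bt'$, which are within $2\pi\sigma/3$ of each other. The overlap $\int\min\{A_\sigma(x),A_\sigma(x-\sigma v)\}\,dx$ is independent of $\sigma$ and continuous in $v$. It is positive because $A_\sigma>0$ almost everywhere. So it is at least some absolute $c_0>0$ for $\norm{v}_2\le2\pi/3$, and $\tvd(\rho,\rho')\le1-c_0/2$.
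\end{remark}

\section{Conclusion and Open Problems}\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} used the Airy disk only through Fact~\ref{fact:airy}. The same centers and intensities therefore satisfy the same bound for every point spread function that is a probability density with spectrum in the disk of radius $1/\pi\sigma$. We close with two questions that the argument leaves open.

\paragraph{The Critical Separation}
Chen and Moitra ask for the exact separation at which the sample complexity becomes polynomial. The identity \eqref{eq:exact} relies on the nonzero points of the dual lattice lying outside the transmitted band, and for the triangular lattice this stops at $\sqrt{4/3}\cdot\pi\sigma$. Can a configuration that is not a lattice do better?

\paragraph{Comparable Intensities}
Here, as in \cite{CM21}, the outermost sources are extremely faint. How strong a lower bound holds at the same separation if every intensity must be at least $1/\mathrm{poly}(k)$?

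\end{document}
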